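# Estimating quasi-Betti numbers of clique complexes is DQC1-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum algorithm of Lloyd, Garnerone and Zanardi estimates the fraction of small eigenvalues of the Laplacian of a clique complex. We prove that this task is DQC1-hard, even for unweighted graphs whose simplices can be sampled efficiently. This answers a question of Cade and Crichigno. We also show that the decisional Diffie–Hellman problem lies in DQC1, so the algorithm has a superpolynomial worst-case advantage under a standard cryptographic assumption. Finally, we show that estimating exact persistent Betti numbers, normalized by the number of simplices, is at least as hard as factoring. The main tool is the description of the persistent Laplacian as a Schur complement, due to Mémoli, Wan and Wang.

## 1. Introduction

For a graph $G$, let $f_k$ be the number of $k$-simplices of its clique complex $\mathrm{Cl}(G)$. Let $\Delta=\partial_k^T\partial_k+\partial_{k+1}\partial_{k+1}^T$ be the $k$-th Laplacian. For a positive semidefinite matrix $A$, let $\nu_A(t)$ be the number of eigenvalues that are at most $t$. Thus $\nu_\Delta(0)$ is the Betti number $\beta_k$.

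**Quasi-Betti number estimation (QBNE).** Given $G$, $k$ and inverse-polynomial $b,\delta,\varepsilon$, output $\chi$ with
$$\nu_\Delta(b)/f_k-\varepsilon\le\chi\le\nu_\Delta(b+\delta)/f_k+\varepsilon .$$

The algorithm of [LGZ] solves QBNE in quantum polynomial time whenever $k$-simplices can be sampled uniformly; see [GCD]. We call $(G,k)$ *indexed* if it comes with the number $f_k$ and a polynomial-size circuit computing a bijection from $\{1,\dots,f_k\}$ to the $k$-simplices. Indexed instances can be sampled.

### Previous results

- Gyurik, Cade and Dunjko [GCD] proved DQC1-hardness when $\Delta$ is replaced by a general log-local Hamiltonian.
- Cade and Crichigno [CC] proved it for general cochain complexes. They wrote: "The question on whether this remains the case for the clique complex, however, remains open."
- Schmidhuber and Lloyd [SL] speculated that estimating normalized Betti numbers of clique complexes is neither DQC1-hard nor classically intractable. Classical algorithms exist for large spectral gaps [AGSS].
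- Deciding whether $\beta_k>0$ is QMA₁-hard [CK], even with a gap [KK, Ha2]. Xin [X] transfers the whole kernel and gap of a Hamiltonian to a clique complex. The register used in [KK, X] encodes $2^n$ states in $8^n$ simplices, so dividing by $f_k$ erases the signal.
- Lowe, Kim, Bondesan and Hayakawa [LKBH] proved DQC1-hardness for weighted clique complexes when one divides by the dimension of a low-energy subspace instead of $f_k$. They list the simplex-normalized problems, both ordinary and persistent, as open.
- BQP₁-hardness is known for the persistence of a given hole [GSKDH], and for the persistent Betti number divided by the initial Betti number [X].

### New results

All our graphs are unweighted, and we always normalize by the number of simplices.

**Theorem 1.** Fix a promise problem in DQC1 and a constant $c\ge1$. A polynomial-time algorithm maps each instance $x$ to an indexed pair $(G,k)$ and rationals $a,\varepsilon,\delta$, with $\varepsilon,\delta\ge1/\mathrm{poly}(|x|)$, such that
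$$\text{YES}\ \Rightarrow\ \nu_\Delta(2^{-|x|^c}\delta)/f_k\ge a+\varepsilon,\qquad \text{NO}\ \Rightarrow\ \nu_\Delta(\delta)/f_k\le a-\varepsilon .$$
In particular, QBNE is DQC1-hard on indexed instances.

The decisional Diffie–Hellman problem (DDH) is the following. Given primes $P,q$, an element $g\in\mathbb Z_P^*$ of order $q$, and the elements $g^a,g^b,g^c$, decide whether $c\equiv ab\pmod q$.

**Theorem 2.** DDH is in DQC1. Hence a classical randomized polynomial-time algorithm for QBNE on indexed instances would solve DDH.

For $K\subseteq L$, the persistent Betti number $\beta_k^{K,L}$ is the rank of $H_k(K)\to H_k(L)$. Call a gate *elementary* if it is real orthogonal, acts on at most three qubits, and has entries in $\frac1{10}\mathbb Z$. Examples are NOT, CNOT, Toffoli and a tensor product of two Hadamard gates.

**Theorem 3.** Suppose a circuit of elementary gates accepts $|0^n\rangle$ with probability $p_{\rm acc}$, promised to be $0$ or at least $1/2$. In polynomial time one can construct $k$ and clique complexes $K_0\subseteq L$, where the graph of $K_0$ is complete multipartite, such that
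$$\beta_k^{K_0,L}=0\ \text{ if }p_{\rm acc}=0,\qquad \beta_k^{K_0,L}/f_k(K_0)\ge1/4\ \text{ otherwise}.$$
The nonzero eigenvalues of the following two matrices are at least inverse polynomial:

1. the $k$-th persistent Laplacian of $K_0\subseteq L$;
2. the block of the $k$-th up-Laplacian of $L$ indexed by simplices outside $K_0$.

Estimating this ratio to within $1/10$ under these promises is at least as hard as factoring.

These two gaps, together with sampling from $K_0$, are what Hayakawa's quantum algorithm [Ha1] needs.

Both hardness results come from one transfer theorem. Fix constants $\ell,w$. A *constraint Hamiltonian* on $\mathbb R^N=\mathbb R^{D_1}\otimes\dots\otimes\mathbb R^{D_r}$ is
$$H=\sum_{g=1}^M a_ga_g^T\otimes I .$$
Here $a_g$ is a nonzero integer vector on a set $F_g$ of tensor factors, with $1\le|F_g|\le\ell$ and $\|a_g\|_1\le w$. The size of $H$ is $s=M+\sum_iD_i$.

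**Theorem 4.** From $H$ one can compute, in time $s^{O(1)}$, an indexed pair $(G,k)$ and positive integers $\mu$ and $p=s^{O(1)}$ such that $f_k\le p\mu N$ and
$$\mu\,\nu_H(t/p)\le\nu_\Delta(t)\le\mu\,\nu_H(pt)\qquad(0\le t\le1/p).$$

The essential new feature is the bound $f_k\le p\mu N$: the density of low eigenvalues drops by only a polynomial factor.

Theorem 1 uses an exponentially small threshold. We do not prove DQC1-hardness at threshold exactly zero; see Section 7.

## 2. The persistent Laplacian as an effective Hamiltonian

Chains have real coefficients, and oriented simplices form an orthonormal basis. We include the empty simplex, so homology is reduced. We use three standard facts.

- The chain complex of a join is the tensor product of the chain complexes, with a degree shift.
- The Laplacian of a tensor product is $\Delta_1\otimes I+I\otimes\Delta_2$.
- The boundary maps of a complex or pair on at most $\Lambda^2$ vertices have norm at most $\Lambda$. Indeed, they are submatrices of the boundary maps of the full simplex, whose Laplacian is $\Lambda^2I$.

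Call a chain complex *$\gamma$-gapped* if all nonzero singular values of its boundary maps are at least $\gamma$. Equivalently, all nonzero Laplacian eigenvalues are at least $\gamma^2$. Orthogonal sums and tensor products preserve this property.

Let $K\subseteq L$. Write $\partial_{k+1}^L=\binom AB$, where $A$ consists of the rows indexed by simplices of $K$. The *up persistent Laplacian* is
$$S=A\,\Pi_{\ker B}\,A^T,$$
where $\Pi$ denotes orthogonal projection. The persistent Laplacian is $S+(\partial_k^K)^T\partial_k^K$.

Mémoli, Wan and Wang [MWW] showed that $S$ is the Schur complement of $BB^T$ in the up-Laplacian $\partial_{k+1}\partial_{k+1}^T$. We use the variational form of this fact, which follows from $\operatorname{im}B^T=(\ker B)^\perp$:
$$\langle x,Sx\rangle=\min_y\|A^Tx+B^Ty\|^2. \tag{1}$$

The image of $S$ is $A(\ker B)$, the space of boundaries of $L$ that are supported in $K$. Every filling of such a boundary lies in $\ker B$. Hence
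$$\text{if the nonzero singular values of }\partial^L_{k+1}\text{ are}\ge\gamma,\text{ then the nonzero eigenvalues of }S\text{ are}\ge\gamma^2. \tag{2}$$

**Lemma 5.** Suppose that $\dim K=k$ and $H_k(L,K)=0$. Suppose also that $C(K)$ and $C(L,K)$ are $\gamma$-gapped, and that $L$ has at most $\Lambda^2$ vertices. Let $Z$ be the space of $k$-cycles of $K$, let $\Delta$ be the $k$-th Laplacian of $L$, and put $\kappa=1+\Lambda/\gamma$.

(a) Every $u\in C_k(L)$ can be written $u=z+\partial b+h$ with $z\in Z$ and
$$\|z\|\le\kappa\|u\|,\qquad\|b\|\le\|u\|/\gamma,\qquad\|h\|\le(\kappa+1)\|\partial u\|/\gamma .$$

(b) For $0\le t\le\gamma^2/(2\kappa+4)^2$,
$$\nu_{S|Z}(t)\le\nu_\Delta(t)\le\nu_{S|Z}(4\kappa^2t).$$

*Proof.* (a) Write $u=x+y$, with $x$ supported in $K$ and $y$ outside $K$. Split $y=y_1+y_2$, where $y_1$ is a relative cycle and $y_2$ is orthogonal to all relative cycles. The relative boundary of $y$ is a projection of $\partial u$, so $\|y_2\|\le\|\partial u\|/\gamma$.

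Since $H_k(L,K)=0$, we have $y_1=Bb$ for some $b$ with $\|b\|\le\|u\|/\gamma$. Put
$$v=x-Ab=u-\partial b-y_2\in C_k(K).$$
Then $\|v\|\le\kappa\|u\|$ and $\|\partial v\|\le\kappa\|\partial u\|$. Take $z=\Pi_Zv$, so that $\|v-z\|\le\kappa\|\partial u\|/\gamma$. Take $h=y_2+v-z$.

(b) Note that $\operatorname{im}S\subseteq Z$. For $x\in Z$, let $y$ be the least-norm minimizer in (1). Let $u$ be the projection of $x+y$ onto the cycles of $L$. The map $x\mapsto u$ is linear.

The projection does not change the image under $\partial_{k+1}^T$, so $\langle u,\Delta u\rangle=\langle x,Sx\rangle$. Since $x$ is a cycle, $\langle u,x\rangle=\|x\|^2$, and so $\|u\|\ge\|x\|$. The min–max principle gives the first inequality.

Now let $u$ lie in the span of the eigenvectors of $\Delta$ with eigenvalue at most $t$. Both $\|\partial u\|$ and $\|\partial_{k+1}^Tu\|$ are at most $\sqrt t\|u\|$. Taking the inner product of the decomposition in (a) with $u$ gives
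$$\|u\|\le\kappa\|\Pi_Zu\|+(\kappa+2)\sqrt t\,\|u\|/\gamma .$$
Thus $\|u\|\le2\kappa\|\Pi_Zu\|$. By (1) and $\operatorname{im}S\subseteq Z$,
$$\langle\Pi_Zu,S\,\Pi_Zu\rangle\le\|\partial_{k+1}^Tu\|^2\le4\kappa^2t\|\Pi_Zu\|^2 .$$
Since $\Pi_Z$ is injective on this span, min–max gives the second inequality. ∎

Our gadgets will have growing size. Symmetry supplies their gaps.

**Lemma 6.** Let a group act by simplicial automorphisms on a complex or pair with at most $\Lambda^2$ vertices. Suppose it has at most $c$ orbits on ordered pairs of simplices. Then the chain complex is $\Lambda^{-c}$-gapped.

*Proof.* The group acts on chains by signed permutation matrices. A matrix commuting with this action is determined by one entry per orbit. So the powers of $\partial^T\partial$ span a space of dimension at most $c$, and $\partial^T\partial$ has at most $c$ distinct eigenvalues.

Its minimal polynomial is monic with integer coefficients. The product of its distinct nonzero eigenvalues is therefore a positive integer. Each of them is at most $\Lambda^2$, so each is at least $\Lambda^{-2c}$. ∎

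## 3. Proof of Theorem 4

As in [CK, KK], we take a join of registers and attach mutually nonadjacent gadgets. We replace the 4-cycles of [KK] by large complete bipartite graphs. Their joins have homology of nearly full dimension, a property also used in [Be]. Each gadget must then impose its constraint on all of this homology at once.

We identify a poset with its order complex, which is the clique complex of its comparability graph. Ordinal sums of posets correspond to joins, and we write both as $*$. Constants may depend on $\ell$ and $w$.

### Registers

Put $m=4r$ and $k=2r$. Let $R_0=\{+,-\}$ be an antichain.

For $1\le i\le r$, take $D_i$ copies of $K_{m,m}$, with *labels* $x\in[D_i]$. View each copy as a two-level poset, and give the elements of each level *indices* $1,\dots,m$. Identify the lower elements of index 1 in all copies. Call the result $R_i$.

The graph $R_i$ is connected. Its cycle space is isometric to $\mathbb R^{D_i}\otimes\mathcal J$, where $\mathcal J$ is the cycle space of $K_{m,m}$ and has dimension $(m-1)^2$.

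Let $K=R_0*R_1*\dots*R_r$, which has dimension $k$. Any join of registers has homology only in its top degree. The space of $k$-cycles of $K$ is, isometrically,
$$Z=\mathbb R^N\otimes\mathcal J^{\otimes r}.$$
Put
$$\mu=\dim\mathcal J^{\otimes r}=(m-1)^{2r}\ge m^{2r}/2. \tag{3}$$

### One gadget

Fix $a=a_g$ and $F=F_g$, and put $d=2|F|\ge2$. Let $P$ be the ordinal sum of $R_0$ and the registers $R_i$ with $i\in F$. It has levels $0,\dots,d$.

Let $E$ be the ordinal sum of $d$ antichains $[m]$. Its top cycle space is $\mathcal J^{\otimes F}$. Each tuple of labels $x=(x_i)_{i\in F}$ gives an embedding $\iota_x:E\to P$ into levels $1,\dots,d$ that preserves indices.

Let $W$ be the cyclic group of order $2\|a\|_1$, viewed as an antichain. Write
$$2a=\sum_{\omega\in W}\epsilon_\omega e_{x_\omega},\qquad\epsilon_\omega=\pm1 .$$
Put $Q=W*E$. Let $Y$ be the disjoint union of posets $Y_\omega=\{+,-\}*E$, one for each $\omega\in W$. Define two order-preserving maps by their values on each $Y_\omega$:

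- $\varphi:Y\to P$ sends $\pm$ to $\pm\epsilon_\omega$ and equals $\iota_{x_\omega}$ on $E$.
- $\psi:Y\to Q$ sends $+$ to $\omega$, sends $-$ to $\omega+1$, and is the identity on $E$.

Let $X=P\sqcup Y\sqcup Q$, with the following additional relations:
$$y<u\ \text{ if }u\in P\text{ and }\varphi(y)\le u,\qquad y<u\ \text{ if }u\in Q\text{ and }\psi(y)\le u .$$
This is the poset version of a double mapping cylinder.

**Lemma 7.** We have $H_d(X,P)=0$. The kernel of $H_d(P)\to H_d(X)$ is $a\otimes\mathcal J^{\otimes F}$.

*Proof.* Extend $\varphi$ by the identity to a retraction $Y\cup P\to P$. This map preserves order and is pointwise at least the identity. Pointwise comparable order-preserving maps are homotopic [Q, §1.3], so it is a homotopy equivalence. The same holds for $Y\cup Q\to Q$.

The complexes $Y\cup P$ and $Y\cup Q$ cover $X$ and intersect in $Y$. Each $Y_\omega$ has homology only in degree $d$, and $d-1\ge1$, so $H_{d-1}(Y)=0$. Mayer–Vietoris gives an exact sequence
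$$H_d(Y)\xrightarrow{(\varphi_*,-\psi_*)}H_d(P)\oplus H_d(Q)\to H_d(X)\to0 .$$

Here $H_d(Y)=\mathbb R^W\otimes\mathcal J^{\otimes F}$. The space $H_d(Q)$ is the sum-zero subspace of $\mathbb R^W$ tensored with $\mathcal J^{\otimes F}$. The maps are
$$\varphi_*(e_\omega\otimes z)=\epsilon_\omega e_{x_\omega}\otimes z,\qquad\psi_*(e_\omega\otimes z)=(e_\omega-e_{\omega+1})\otimes z .$$

So $\psi_*$ is onto, with kernel $(\sum_\omega e_\omega)\otimes\mathcal J^{\otimes F}$. It follows that $H_d(P)\to H_d(X)$ is onto, with kernel $\varphi_*(\ker\psi_*)=a\otimes\mathcal J^{\otimes F}$. Since $H_{d-1}(P)=0$, the exact sequence of the pair gives $H_d(X,P)=0$. ∎

We next count simplices. A simplex of $X$ is a chain in one $Y_\omega$ followed by a chain in $P$ or in $Q$, and either part may be empty. Levels strictly increase along it, except possibly at the transition. If a level repeats there, the two elements are $y$ and $\varphi(y)$, or $y$ and $\psi(y)$.

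So a simplex uses at most one index at each level $1,\dots,d$, and at most one label in each register. Therefore
$$\dim X\le d+1,\qquad\#\{\text{simplices of }X\}=O\Big(m^d\prod_{i\in F}D_i\Big). \tag{4}$$

### The graph

Start with the graph of $K$. For each $g$, attach the comparability graph of $X_g$ along $P_g$. Join each new vertex to every vertex of the registers not in $P_g$. Add no edges between new vertices of different gadgets.

Call this graph $G$, and put $L=\mathrm{Cl}(G)$. It has $\Lambda^2=O(s^2)$ vertices.

Let $K_g$ be the join of the registers not in $P_g$. A clique contains new vertices from at most one gadget. So $L$ is the union of $K$ and the complexes $X_g*K_g$, and there is an orthogonal decomposition
$$C(L,K)=\bigoplus_gC(X_g,P_g)\otimes C(K_g). \tag{5}$$
The complex $K_g$ has homology only in its top degree. Lemma 7 and the Künneth formula now give $H_k(L,K)=0$.

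**Counting and indexing.** By (4), a $k$-simplex outside $K$ has one of two forms:

- a $d$-simplex of $X_g$ outside $P_g$, joined to a top simplex of $K_g$;
- a $(d+1)$-simplex of $X_g$, joined to a codimension-one simplex of $K_g$.

The register $R_i$ has $D_im^2$ edges and at most $2D_im$ vertices. So $K_g$ has $\prod_{i\in[r]\setminus F_g}D_im^2$ top simplices, and at most $2r/m<1$ times as many of codimension one. Also $f_k(K)=2Nm^{2r}$. By (3) and (4),
$$f_k(L)=O\big((M+1)Nm^{2r}\big)=O(s\mu N).$$

The same description partitions the $k$-simplices into polynomially many Cartesian products of explicit lists, each list of polynomial length. This gives $f_k$ exactly, and mixed-radix notation gives an indexing.

**Gaps.** Consider the group that permutes the indices $2,\dots,m$ simultaneously at all levels, and permutes in each register the labels not occurring in $a_g$. It acts on $(X_g,P_g)$.

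A pair of simplices has a bounded number of vertices. Each vertex is specified by bounded data together with at most one movable index and one movable label. The orbit of the pair is determined by the bounded data and the pattern of equalities among the movable indices and labels. So there are $O(1)$ orbits. The same argument applies to each register.

By Lemma 6, all of $C(X_g)$, $C(X_g,P_g)$ and $C(R_i)$ are $\gamma$-gapped for some explicit $\gamma=\Lambda^{-O(1)}$. Hence so are $C(K)$ and, by (5), $C(L,K)$. Thus Lemma 5 applies.

**The Schur complement.** By (5), $\ker B$ is the orthogonal sum of the spaces $Z_{d+1}(X_g,P_g)\otimes Z_{\rm top}(K_g)$, where $Z$ denotes cycles. On such a summand, $\partial(c\otimes z)=\partial c\otimes z$. Reordering registers creates no signs, because each contributes two vertices to a top simplex. Therefore
$$S=\sum_gS_g\otimes\Pi_{Z_{\rm top}(K_g)},$$
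where $S_g$ is the $d$-th up persistent Laplacian of $P_g\subseteq X_g$. The gadgets contribute additively, with no error term.

By Lemma 7, $\operatorname{im}S_g=a_g\otimes\mathcal J^{\otimes F_g}$. By (2), the nonzero eigenvalues of $S_g$ lie in $[\gamma^2,\Lambda^2]$. Since $1\le\|a_g\|_2\le w$,
$$(\gamma/w)^2\,H\otimes I_\mu\ \preceq\ S|_Z\ \preceq\ \Lambda^2\,H\otimes I_\mu . \tag{6}$$
Combining (6) with Lemma 5(b) proves Theorem 4. ∎

## 4. Proof of Theorem 1

Theorem 4 distorts eigenvalues by polynomial factors. We therefore need a Hamiltonian whose eigenvalue count is nearly constant over an exponentially wide range. We obtain it from geometric decay along a counter, a device also used in [JW].

**Proposition 8.** Let $V$ be a circuit of $|V|$ elementary gates on $n$ qubits, and put $\tau=2^{-n}\operatorname{Tr}V$. Let $q,\lambda$ be positive integers given in unary. In polynomial time one can compute an indexed pair $(G,k)$ and rationals $\alpha,\delta\ge1/\mathrm{poly}(n,|V|,q,\lambda)$ such that
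$$\left|\frac{\nu_\Delta(t)}{f_k}-\alpha\,\frac{1-\tau}2\right|\le\frac\alpha q\qquad\text{for all }t\in[2^{-\lambda}\delta,\ \delta].$$

*Proof.* **Step 1: a matrix whose small singular values measure $\tau$.** The symmetric matrix $\Theta=(V+V^T+2I)/4$ has spectrum in $[0,1]$. Its average eigenvalue is $(1+\tau)/2$.

Fix a length $T$, to be chosen later. Take variables $\xi_{j,i}\in\mathbb R^{2^n}$ for $1\le j\le q$ and $0\le i<T$, and put $\xi_{j,T}=0$. Define
$$(R\xi)_{j,i}=4q\,\Theta\,\xi_{j,i}-4j\,\xi_{j,i+1}.$$

In an orthonormal eigenbasis of $\Theta$, the matrix $R$ has one block $4jJ_x$ for each eigenvalue $\theta$ and each $j$. Here $x=q\theta/j$, and $(J_xv)_i=xv_i-v_{i+1}$ with $v_T=0$. We make three observations.

- If $x\ge1$, backward substitution gives $\|J_x^{-1}\|\le T$.
- If $x<1$, forward substitution gives $\|v\|\le T\|J_xv\|$ whenever $v_0=0$. So at most one singular value is below $1/T$.
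- If $j\ge q\theta+1$, then $x\le1-1/q$. The vector $v_i=x^i$ shows that some singular value is at most $x^T\le e^{-T/q}$.

Let $4qe^{-T/q}\le\rho\le1/T$. Each $\theta$ contributes between $q-\lceil q\theta\rceil$ and $q-\lfloor q\theta\rfloor$ singular values of $R$ that are at most $\rho$. Summing over $\theta$, the number of such singular values lies in the interval
$$\mathcal I=2^n\Big[\,q\tfrac{1-\tau}2-1,\ \ q\tfrac{1-\tau}2+1\,\Big].$$

**Step 2: local constraints.** Compute each $(R\xi)_{j,i}$ using auxiliary vector variables $\zeta$. First compute $V\xi_{j,i}$ and $V^T\xi_{j,i}$ one gate at a time. Then add the following terms to a running sum, one at a time: $q$ copies of each of these two vectors, $2q$ copies of $\xi_{j,i}$, and $4j$ copies of $-\xi_{j,i+1}$.

Each auxiliary variable has one defining equation. It has the form $10(\zeta-U\zeta')=0$ with $U$ elementary, or the form $\zeta-\zeta'\pm\zeta''=0$, where $\zeta',\zeta''$ are earlier variables. Add equations setting the final sums to zero.

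Let $C$ be the square matrix of this system, and let $D$ be the number of vector variables. Then $H=C^TC$ is a constraint Hamiltonian on $\mathbb R^D\otimes(\mathbb R^2)^{\otimes n}$ with $\ell=4$ and $w=40$. Each vector equation gives at most eight terms $a_g$.

Let $e$ be the vector of residuals of the defining equations. The change of variables $(\xi,\zeta)\mapsto(\xi,e)$ is invertible. It and its inverse have polynomial norm, because gates are isometries and residuals accumulate additively along each running sum.

In the new variables, $C$ is the map $(\xi,e)\mapsto(R\xi+C'e,\ e)$ with $\|C'\|$ polynomial. Hence
$$C=E_1(R\oplus I)E_2,$$
where $E_1^{\pm1}$ and $E_2^{\pm1}$ have polynomial norm. So corresponding singular values of $C$ and $R\oplus I$ agree up to polynomial factors.

**Step 3: transfer.** Apply Theorem 4 to $H$. By Steps 1 and 2, there is an explicit polynomial $p'$ in $n,|V|,q,T$ such that
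$$\nu_\Delta(t)\in\mu\,\mathcal I\qquad\text{for }p'e^{-2T/q}\le t\le1/p'.$$

Choose the least $T$ with $p'^2e^{-2T/q}\le2^{-\lambda}$. This $T$ is polynomially bounded. Put $\delta=1/p'$ and $\alpha=q\mu2^n/f_k$. Theorem 4 gives $\alpha\ge q/(pD)$. ∎

*Proof of Theorem 1.* A DQC1 computation applies a polynomial-time generated circuit $U$ to one qubit in state $|0\rangle$ and further maximally mixed qubits. It then measures the first qubit. The probability $p_{\rm acc}$ of outcome 1 is at least $p_1$ on YES instances and at most $p_0$ on NO instances. These thresholds are efficiently computable, and $\Gamma=p_1-p_0$ is at least inverse polynomial.

Let $\sigma_z$ be the Pauli matrix on the first qubit. The normalized trace of $\sigma_zU\sigma_zU^\dagger$ equals $1-2p_{\rm acc}$. It does not depend on the global phase of $U$.

The matrices
$$\tfrac15\begin{pmatrix}3+4i&0\\0&3-4i\end{pmatrix},\qquad\tfrac15\begin{pmatrix}3&-4\\4&3\end{pmatrix}$$
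have infinite order, since $(3+4i)/5$ is not an algebraic integer. They are rotations about orthogonal axes, so they generate a dense subgroup of $SU(2)$. By the Solovay–Kitaev theorem [DN], we can approximate $U$ up to phase, to any inverse-polynomial accuracy, using these gates, their inverses and CNOT.

Now replace each entry $u+iv$ of each gate by $\begin{pmatrix}u&-v\\v&u\end{pmatrix}$, acting on one shared extra qubit. This preserves products and the real part of the normalized trace. We obtain a circuit $V$ of elementary gates with
$$|(1-\tau)/2-p_{\rm acc}|\le\Gamma/8 .$$

Apply Proposition 8 with $q=\lceil8/\Gamma\rceil$ and $\lambda=\lceil|x|^c\rceil$. The theorem holds with $a=\alpha(p_0+p_1)/2$ and $\varepsilon=\alpha\Gamma/4$. One QBNE query with threshold $\delta/2$, window $\delta/2$ and error $\varepsilon/2$ separates the two cases. ∎

## 5. Proof of Theorem 2

The idea is that an eigenphase does not change when it is read. Its digits can therefore be recomputed whenever they are needed, and never have to be stored.

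Running Shor's algorithm on a mixed register goes back to [PP], and using Barrington's theorem with few clean qubits goes back to [ASV]. The paired multiplication below appears in [Gi]. To our knowledge the conclusion is new. We use four published results.

1. Allowing $O(\log n)$ clean qubits does not change DQC1 [SJ].
2. Doubly controlled addition of a classical constant modulo $P$, on a register holding a value below $P$, has a polynomial-size circuit with $O(1)$ clean ancillas, which it restores [Bea]. The same adders compare a register with a constant.
3. Integer addition, multiplication and division have polynomial-time constructible circuits of bounded fan-in and logarithmic depth [BCH].
4. Such a circuit with one output can be converted in polynomial time to a width-5 permutation branching program of polynomial length [Ba]. Each instruction reads one input bit and applies a corresponding permutation of five states. The product is the identity if the output is 0, and a 5-cycle otherwise.

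Let $P$ have $n$ bits, and put $(h_0,h_1,h_2,h_3)=(g,g^a,g^b,g^c)$. We will choose an inverse-polynomial $\eta<1/2$. If $q\le1/\eta$ or some $h_i=1$, solve the instance classically. So assume that $q>1/\eta$ and $a,b,c\not\equiv0\pmod q$.

**Multiplication on mixed qubits.** For $0\le u,v<P$, define
$$U_h|u,v\rangle=|hu\bmod P,\ h^{-1}v\bmod P\rangle .$$
We have $\operatorname{diag}(h,h^{-1})=\Omega(h)\,\Omega(-1)$, where
$$\Omega(h)=\begin{pmatrix}1&h\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-h^{-1}&1\end{pmatrix}\begin{pmatrix}1&h\\0&1\end{pmatrix}.$$
Each shear consists of $n$ constant modular additions to one register, controlled by the bits of the other. By result 2, controlled $U_h$ needs only $O(1)$ clean ancillas. The same holds for its powers $U_h^j=U_{h^j}$.

Take two maximally mixed $n$-qubit registers. Record in clean flag qubits whether $u,v<P$. We will accept only if this test succeeds. It succeeds with the known probability $p_*=P^2/4^n\ge1/4$, and from now on we condition on success.

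The group $\langle g\rangle$ acts freely on $\mathbb Z_P^2\setminus\{0\}$. So, except with probability $P^{-2}$, the registers hold an eigenvector of $U_g$ with eigenvalue $e^{2\pi iy/q}$, where $y$ is uniform in $\mathbb Z_q$.

This vector is also an eigenvector of each $U_{h_j}$. Its eigenphase is $y_j/q$, where
$$(y_0,y_1,y_2,y_3)=(y,ay,by,cy)\bmod q .$$
Consequently
$$y_0y_3-y_1y_2\equiv(c-ab)y^2\pmod q. \tag{7}$$

**Evaluating (7).** The first $n+1$ binary digits of $y_j/q$ determine $y_j$: multiply by $q$ and round. By results 3 and 4, a width-5 program of length $T=\mathrm{poly}(n)$ decides from these $4(n+1)$ digits whether (7) is nonzero. Keep its state in three clean qubits.

Suppose an instruction reads digit $i+1$ of $y_j/q$. Run phase estimation for $U_{h_j}^{2^i}$, with accuracy $\eta$ and failure probability at most $\eta^2$. This uses $O(\log(1/\eta))$ clean qubits. Apply the instruction controlled by the leading bit of the estimate, and then undo the phase estimation. All instructions reuse the same ancillas.

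Call $y$ *good* if every $2^iy_j/q$, for $0\le i\le n$ and $0\le j\le3$, has distance more than $\eta$ from $\frac12\mathbb Z$. A good $y$ is nonzero. Each $2^iy_j$ is uniform modulo $q$, so
$$\Pr[y\text{ is not good}]\le4(n+1)(4\eta+2/q)\le24(n+1)\eta .$$

For good $y$, each leading bit is correct except on a component of norm at most $\eta$. Applied to the ideal state, each step is therefore within $2\eta$ of the ideal step, which applies the correct permutation and restores the ancillas. All steps are unitary, so the final state is within $2T\eta$ of the ideal one.

Choose $\eta$ to be a sufficiently small constant divided by $T+n$. The conditional error probability is then at most $1/10$. Accept if the flags are set and the program reports that (7) vanishes.

The acceptance probability is at least $0.9p_*$ if $c\equiv ab$, and at most $0.1p_*$ otherwise. The circuit uses $O(\log n)$ clean qubits and one final measurement. Result 1 puts DDH in DQC1, and Theorem 1 gives the statement about QBNE. ∎

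## 6. Proof of Theorem 3

Let the circuit be $V_T\cdots V_1$. On variables $\xi_0,\dots,\xi_T\in\mathbb R^{2^n}$, impose
$$10(\xi_i-V_i\xi_{i-1})=0\quad(1\le i\le T),\qquad\Pi_{\rm rej}\,\xi_T=0,$$
where $\Pi_{\rm rej}$ projects onto the rejecting value of the output qubit. Let $H$ be the resulting constraint Hamiltonian.

If the last equation is replaced by $\xi_T=0$, the system becomes square, and its inverse has norm at most $T+1$. Our system is obtained from that one by deleting rows. So the nonzero eigenvalues of $H$ are at least $(T+1)^{-2}$.

The kernel of $H$ consists of the histories that end in the accepting subspace. For $e=|0\rangle\otimes|0^n\rangle$, this gives
$$\operatorname{dist}(e,\operatorname{im}H)^2=\|\Pi_{\ker H}e\|^2=p_{\rm acc}/(T+1). \tag{8}$$

Build $K\subseteq L$ as in Section 3. Let $K_0\subseteq K$ be the join of $R_0$ with the copy of $K_{m,m}$ selected by $e$ in each register. Its graph is complete multipartite, and $f_k(K_0)=2m^{2r}$. Its space of $k$-cycles is $Z_0=e\otimes\mathcal J^{\otimes r}$.

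By (6), the cycles in $Z$ that bound in $L$ form the space $\operatorname{im}S=\operatorname{im}H\otimes\mathcal J^{\otimes r}$. If $p_{\rm acc}=0$, then (8) shows that all of $Z_0$ bounds. Otherwise
$$\operatorname{dist}(z,\operatorname{im}S)\ge\|z\|/\sqrt{2T+2}\qquad(z\in Z_0). \tag{9}$$
In that case $\beta_k^{K_0,L}=\mu\ge f_k(K_0)/4$, by (3).

**The first gap.** By Theorem 4, the $k$-th Laplacian of $L$ has an inverse-polynomial gap above zero. So every $k$-boundary in $L$ has a filling whose norm is at most polynomially larger. By (2), the up persistent Laplacian of $K_0\subseteq L$ has an inverse-polynomial gap.

The complex $K_0$ is a join of discrete sets, so it is 1-gapped. The up and down parts of the persistent Laplacian have orthogonal images. This proves the first gap.

**The second gap.** The block in question is $B_0B_0^T$, where $B_0$ is the relative boundary map of $(L,K_0)$ in degree $k+1$. We must show that each $y\in\operatorname{im}B_0$ has a preimage of norm at most $\mathrm{poly}\cdot\|y\|$.

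Choose any preimage $c$. Write $\partial c=z+x+y$, where $z\in Z_0$ and $x\in C_k(K_0)$ is orthogonal to $Z_0$. Then $u=x+y$ is a cycle, and
$$\|x\|\le\|\partial x\|=\|\partial y\|\le\Lambda\|y\| .$$

If $p_{\rm acc}=0$, then $z$ bounds, so $u$ bounds. A least-norm filling of $u$ is the required preimage.

Otherwise, Lemma 5(a) gives $u=z'+\partial b$ with $z'\in Z$ and $\|z'\|\le\kappa\|u\|$. Then $z+z'\in\operatorname{im}S$, so (9) gives $\|z\|\le\sqrt{2T+2}\,\kappa\|u\|$. A least-norm filling of $z+u$ is the required preimage.

**Factoring.** By binary search, it suffices to decide whether a given integer has a divisor in a given interval $[2,b]$. Compile Shor's algorithm [Sh] approximately into elementary gates, as in Section 4, so that it outputs the least prime factor with probability at least $1/2$.

Then check exactly, using NOT and Toffoli gates, that the output is a divisor in $[2,b]$. The acceptance probability is exactly zero if there is no such divisor, and at least $1/2$ otherwise. ∎

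## 7. Scope

**Threshold zero.** Theorem 4 gives $\beta_k=\mu\dim\ker H$ and preserves inverse-polynomial gaps. So estimating exact normalized Betti numbers of gapped, indexed clique complexes is at least as hard as estimating the normalized nullity of gapped constraint Hamiltonians. Whether the latter is DQC1-hard is a question about perfect completeness, which we do not settle. It is left open in [CC] even for general cochain complexes.

**Sampling.** Our instances are indexed. They do not satisfy the alternative sampling condition $f_k\ge\binom v{k+1}/\mathrm{poly}(v)$, where $v$ is the number of vertices. That condition is very restrictive. Turán graphs maximize $\beta_k$ [BB], which gives $\beta_k/\binom v{k+1}\le(k+1)!/(k+1)^{k+1}$. Under that condition, $\beta_k/f_k$ can therefore be inverse polynomial only when $k=O(\log v)$.

**Factoring.** Theorem 2 avoids the continued-fraction step of Shor's algorithm. It does not put factoring in DQC1, and it is consistent with the conjecture in [PQC] that factoring lies outside that model.
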